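\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\An}{\mathbb A}
\newcommand{\ch}{\mathcal H}
\newcommand{\cd}{\mathcal D}
\newcommand{\cl}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}^0(A)}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Sharp criteria for self--adjointness]{Boundary projections for
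Dirac type operators.\\ Sharp criteria for self--adjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"uning and Lesch proved that a symmetric boundary condition for
$\gamma(d/dx+A)$ is self--adjoint on the first Sobolev space if its
projection forms a Fredholm pair with the Atiyah--Patodi--Singer
projection and lies in an algebra with holomorphic functional calculus.
They proved the converse for discrete $A$. We determine what is true
without these two hypotheses.

We characterize self--adjointness for arbitrary $A$ and arbitrary
projections. We replace the algebra by an inequality between two
numbers, and show that this inequality is optimal on every compact
manifold with boundary of dimension at least two. Finally, we show that
the theorem holds for all projections of order zero if and only if the
logarithm of the spectrum has upper Banach density zero. The same
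condition characterizes spectral invariance of the operators of order
zero, which disproves a conjecture of Br\"uning and Lesch.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The model operator}
Near the boundary, a symmetric operator of Dirac type is a perturbation of
\begin{equation}
 D=\gamma\Bigl(\frac{d}{dx}+A\Bigr)\quad\text{in }\ch_0:=L^2(\R_+,H).
\end{equation}
Here $A$ is an unbounded self--adjoint operator in a Hilbert space $H$,
and $\gamma$ is unitary with $\gamma^2=-I$ and $\gamma A=-A\gamma$.
We put $\Lambda:=(I+A^2)^{1/2}$ and let $H_s$, $s\in\R$, be the Sobolev
scale with norms $\|x\|_s=\|\Lambda^sx\|$. The algebra $\Op$ consists of
the $T\in\cl(H)$ such that $T$ and $T^*$ preserve $H_s$ for all $s\ge0$.
The operator $A$ is \emph{discrete} if its resolvent is compact.

Functions in $\ch_1:=H^1(\R_+,H)\cap L^2(\R_+,H_1)$ have boundary values
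in $H_{1/2}$. So every orthogonal projection $P$ in $H$ defines a
realization $D_P$ of $D$, with
\begin{equation}
 \cd(D_P):=\{f\in\ch_1\mid Pf(0)=0\}.
\end{equation}
We call $P$ \emph{$\gamma$--symmetric} if $\gamma^*P\gamma=I-P$. We write
$P_>:=1_{(0,\infty)}(A)$, and $P_+$ denotes a $\gamma$--symmetric
orthogonal projection with $P_>\le P_+\le 1_{[0,\infty)}(A)$. Its existence
is assumed only in statements which mention it. Two orthogonal projections
form a \emph{Fredholm pair} if their difference has essential norm less
than $1$ (cf.\ \cite[Prop.~3.3]{BL}). The main theorem of Br\"uning and
Lesch is the following.

\begin{theorem}[{\cite[Thm.~1.3]{BL}}]\label{T:BL}
Let $\Psi^0(A)\subset\Op$ be a $*$--algebra with holomorphic functional
calculus which contains $P_+$ and the smoothing operators, and let
$P\in\Psi^0(A)$ be an orthogonal projection. If $P$ is
$\gamma$--symmetric and $(P,P_+)$ is a Fredholm pair, then $D_P$ is
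self--adjoint. If $A$ is discrete, the converse holds.
\end{theorem}

For discrete $A$ the theory has since been developed much further.
Ballmann, Br\"uning and Carron \cite{BBC} and B\"ar and Ballmann
\cite{BaBl} described all elliptic boundary conditions. In \cite{BBC} the
regularity of projections preserving $H_{1/2}$ is expressed by Fredholm
properties in $H_{1/2}$; the criterion in terms of $H$ alone still uses
an auxiliary algebra. General elliptic operators are treated in
\cite{BaBn1,BGS}. These characterizations rest on the compactness of
Sobolev embeddings. For non--compact boundaries, B\"ar and Bandara
\cite{BaBn2} proved the trace theorem for the maximal domain, and
regularity is known for particular conditions, such as the
Atiyah--Patodi--Singer and chiral ones \cite{GN,BaBn2,EL}.

This leaves three questions, to which we know no answer in the literature.
What replaces the Fredholm condition if $A$ is not discrete? How much of
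the algebra is needed? For which $A$ can it be dropped?

\subsection{Results for the model operator}
Let $E_r:=1_{[r,\infty)}(\Lambda)$. We measure the distance from $P$ to
$P_>$ at high energy by
\begin{equation}
 \delta(P):=\lim_{r\to\infty}\|(P-P_>)E_r\|\in[0,1].
\end{equation}
If $(P,P_+)$ is a Fredholm pair then $\delta(P)<1$, and for discrete $A$
the two conditions are equivalent (Proposition~\ref{P:inv}). Let
$D_{\max}$ be the adjoint of $D$ on $C_0^\infty((0,\infty),H_1)$. Its
domain has boundary values in $H_{-1/2}$ \cite[Thm.~1.2]{BL}.

\begin{theorem}\label{T:A}
Let $P$ be an orthogonal projection such that $\ker P\cap H_{1/2}$ is
dense in $\ker P$. Then $D_P$ is self--adjoint if and only if
\begin{enumerate}
\item[(a)] $P$ is $\gamma$--symmetric,
\item[(b)] $\delta(P)<1$, and
\item[(c)] $\xi\in\ker P$ and $(I-P_>)\xi\in H_{1/2}$ imply
$\xi\in H_{1/2}$.
\end{enumerate}
Every self--adjoint restriction of $D_{\max}$ with domain in $\ch_1$
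arises in this way.

Moreover, for any orthogonal projection with \textup{(a)} and
\textup{(b)}, the operator $D_{\max}$ is self--adjoint on
$\{f\in\cd(D_{\max})\mid f(0)\in H,\ Pf(0)=0\}$.
\end{theorem}

The density assumption is only a normalization: $D_P$ does not change if
we replace $\ker P$ by the closure of $\ker P\cap H_{1/2}$. It is automatic
if $P$ preserves $H_{1/2}$. Theorem~\ref{T:A} contains Theorem~\ref{T:BL}
(Remark~\ref{R:BL}). For discrete $A$ it is close to the results of
\cite{BBC,BaBl}, and its last assertion is then in the spirit of the
criss--cross reduction of \cite{BFO}. The point is that no compactness is
assumed.

Next we ask when (c) follows from (a) and (b). If $P$ preserves $H_s$, put
\begin{equation}
 \kappa_s(P):=\lim_{r\to\infty}\|(2P-I)E_r\|_{\cl(H_s)}.
\end{equation}
For $\kappa>1$ and $0<\theta<\pi$ consider the annulus and the arc
\[
 \An:=\{\kappa^{-1}<|w|<\kappa\},\qquad
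 \mathbb T_\theta:=\{e^{i\vartheta}\mid|\vartheta|\le\theta\}.
\]
Let $\omega(\kappa,\theta)\in(0,1)$ be the value at $w=-1$ of the harmonic
function on $\An\setminus\mathbb T_\theta$ with boundary values $1$ on
$\partial\An$ and $0$ on $\mathbb T_\theta$. If $\kappa=1$ or $\theta=0$ we
put $\omega(\kappa,\theta):=1$.

\begin{theorem}\label{T:B}
Let $s>1/2$, $\kappa\ge1$, $0\le\theta<\pi$ and
$\omega:=\omega(\kappa,\theta)$. Let $\mathcal P$ be the set of
$\gamma$--symmetric orthogonal projections $P$ with
\[
 P(H_s)\subset H_s,\qquad \kappa_s(P)\le\kappa,\qquad
 \delta(P)\le\sin(\theta/2).
\]
\begin{enumerate}
\item If $2s\omega>1$, then $D_P$ is self--adjoint for every
$P\in\mathcal P$.
\item Let $2s\omega\le1$. Assume that $P_+$ exists, and that $A$ is
discrete and the eigenvalues of $\Lambda$ satisfy
$\lambda_j\sim cj^\alpha$ with $c,\alpha>0$. Then there is
$P\in\mathcal P$ such that $D_P$ is not self--adjoint. If $2s\omega<1$,
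it can be chosen such that $D_P$ is not essentially self--adjoint.
\end{enumerate}
\end{theorem}

A convenient lower bound is
\begin{equation}\label{E:lower}
 \omega(\kappa,\theta)\ge
 \frac{\arcosh(1/\delta)}
 {\arcosh\bigl((\kappa^{1/2}+\kappa^{-1/2})/(2\delta)\bigr)},
 \qquad \delta=\sin(\theta/2).
\end{equation}
For $s=1$, for example, it suffices that
$\kappa^{1/2}+\kappa^{-1/2}<4/\delta-2\delta$. Taking $\kappa=1$ and using
Theorem~\ref{T:A}, we get both directions of Theorem~\ref{T:BL} with no
algebra and no discreteness.

\begin{cor}\label{C:one}
Let $P$ be an orthogonal projection with $P(H_s)\subset H_s$ and
$\kappa_s(P)\le1$ for some $s>1/2$. Then $D_P$ is self--adjoint if and only
if $P$ is $\gamma$--symmetric and $\delta(P)<1$.
\end{cor}

The third question depends only on which scales the spectrum occupies. Put
\[
 Q_n:=1_{[e^n,e^{n+1})}(\Lambda),\qquad
 \Sigma_A:=\{n\in\Z_+\mid Q_n\ne0\}.
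\]
For $\Sigma\subset\Z_+=\{0,1,\dots\}$ and integers $L\ge1$ let
$G_L(\Sigma):=\{j\in\Z_+\mid\Sigma\cap(j-L,j]=\emptyset\}$ and
\begin{equation}
\begin{split}
 d(\Sigma)&:=\lim_{N\to\infty}\ \max_m\frac{\#(\Sigma\cap[m,m+N))}{N},\\
 \eta(\Sigma)&:=\lim_{L\to\infty}\ \limsup_{N\to\infty}
   \frac{\#(G_L(\Sigma)\cap[0,N))}{N}.
\end{split}
\end{equation}
Thus $d$ is the upper Banach density, and $\eta$ is the upper density of
the long gaps. We call $\Op$ \emph{spectrally invariant} if it contains
the inverse of each of its elements which is invertible in $\cl(H)$.

\begin{theorem}\label{T:C}
Assume that $P_+$ exists, and let $\mathcal P^0$ be the set of
$\gamma$--symmetric orthogonal projections $P\in\Op$ with $\delta(P)<1$.
\begin{enumerate}
\item The following statements are equivalent:
 \begin{enumerate}
 \item[(i)] $d(\Sigma_A)=0$;
 \item[(ii)] $\Op$ is spectrally invariant;
 \item[(iii)] $D_P$ is self--adjoint for every $P\in\mathcal P^0$.
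 \end{enumerate}
\item $D_P$ is essentially self--adjoint for every $P\in\mathcal P^0$ if
and only if $\eta(\Sigma_A)>0$.
\end{enumerate}
Whenever there are counterexamples in \textup{(1)(iii)} or \textup{(2)},
there are some with $\|P-P_+\|$ arbitrarily small. The equivalence of
\textup{(i)} and \textup{(ii)} holds for every self--adjoint $A$, without
reference to $\gamma$ or $P_+$.
\end{theorem}

The first discrete $A$ for which $\Op$ is not spectrally invariant is due
to Gramsch \cite[Ex.~6.2]{Gr}. Br\"uning and Lesch extended his example to
the case where $\Sigma_A$ has bounded gaps, and conjectured that spectral
invariance fails for every discrete $A$ \cite[Prop.~2.6, Rem.~2.7]{BL}. By
Theorem~\ref{T:C} the conjecture is false: an operator with eigenvalues
$\pm n!$ is a counterexample.

\subsection{Results for manifolds with boundary}
Let $D^M$ be a symmetric operator of Dirac type on a manifold $M$ with
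boundary. Let $\gamma$ be its symbol in the inward unit conormal, and let
$A$ be a self--adjoint adapted boundary operator anticommuting with
$\gamma$. We assume that $M$ is compact or, more generally, that the
hypotheses (M1)--(M5) and (G1)--(G3) of \cite{BaBn2} hold; these allow
non--compact boundaries. Let $D^M_P$ be the restriction of $D^M_{\max}$ to
the sections with boundary values in $\ker P\cap H_{1/2}$. For compact $M$
these are the $H^1$--sections $u$ with $P(u|_{\partial M})=0$.

\begin{theorem}\label{T:D}
$D^M_P$ is self--adjoint, resp.\ essentially self--adjoint, if and only if
$D_P$ is. If $M$ is compact and $\dim M\ge2$, then the inequality
$2s\omega>1$ in Theorem~\ref{T:B} is optimal for $D^M$. In this case there
are also $\gamma$--symmetric orthogonal projections $P$, bounded in all
Sobolev spaces and arbitrarily close to $P_+$ in norm, for which $D^M_P$ is
not essentially self--adjoint.
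\end{theorem}

Here is a non--compact application. Let $\partial M$ be complete and
$A^2=\nabla^*\nabla+\mathcal R$ with $\nabla$ metric and $\mathcal R$
bounded. Let $P$ be an orthogonal bundle projection with $\nabla P$
bounded. Then $\|(2P-I)u\|_1\le\|u\|_1+C\|u\|$, so $\kappa_1(P)\le1$ and
Corollary~\ref{C:one} decides self--adjointness. No bound on the
injectivity radius or on higher derivatives of $P$ enters.

\subsection{Organization}
Section~\ref{S:sob} concerns $\Op$ and does not involve $D$. In
Sections~\ref{S:fred} and~\ref{S:reg} we reduce the boundary value problem
to one bounded operator in $H$ and prove Theorem~\ref{T:A}.
Section~\ref{S:crit} contains the positive part of Theorem~\ref{T:B}.
The counterexamples are constructed in Section~\ref{S:ex}, where the
proofs of Theorems~\ref{T:B} and~\ref{T:C} are completed.
Theorem~\ref{T:D} is proved in Section~\ref{S:mfd}.

\section{Sobolev scales and operators of order zero}\label{S:sob}

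\subsection{Preliminaries}
Suppose that $T\in\cl(H)$ and $T^*$ preserve $H_s$, $s>0$. By the closed
graph theorem, duality and the three lines theorem,
\[
 T(z):=\Lambda^zT\Lambda^{-z}
\]
is bounded for $|\re z|\le s$ and holomorphic in norm for $|\re z|<s$, and
\begin{equation}\label{E:three}
 \|T(z)\|\le\|T\|^{1-\re z/s}\,\|T\|_{\cl(H_s)}^{\re z/s},
 \qquad 0\le\re z\le s.
\end{equation}
For real $t$, the operator $T(t)$ is unitarily equivalent to $T$ acting in
$H_t$. The next lemma is due to Krein and Lax, see \cite{Lax}.

\begin{lemma}\label{L:lax}
If $R\in\cl(H_{1/2})$ is symmetric for the scalar product of $H$, then it
extends to a bounded self--adjoint operator in $H$.
\end{lemma}
\begin{proof}
Let $y\in H_{1/2}$, $\|y\|=1$. Iterating
$\|R^ky\|^2=\sca{R^{2k}y}{y}\le\|R^{2k}y\|$ gives
$\|Ry\|^{2^n}\le\|R\|_{\cl(H_{1/2})}^{2^n}\|y\|_{1/2}$. Take $2^n$--th
roots and let $n\to\infty$.
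\end{proof}

\subsection{Exponential weights}
We use the conjugation method of Combes and Thomas \cite{CT}, with weights
that vary only in the long gaps of the spectrum. Write
$G_L:=G_L(\Sigma_A)$.

\begin{lemma}\label{L:CT}
Let $T\in\Op$ be invertible in $H$ and let $b>0$. There is $L$ with the
following property. If $\varphi:\Z_+\to\R$ satisfies
$|\varphi(j+1)-\varphi(j)|\le b\,1_{G_L}(j)$ and
$W:=\sum_ne^{\varphi(n)}Q_n$, then $WTW^{-1}$ extends from the span of the
spaces $\im Q_n$ to a bounded invertible operator in $H$.
\end{lemma}
\begin{proof}
Since $T$ is bounded in $H_{\pm(b+1)}$, we have
$\|Q_mTQ_n\|\le Ce^{-(b+1)|m-n|}$. If $m,n\in\Sigma_A$ and $0<n-m\le L$,
then $[m,n)$ misses $G_L$, so $\varphi(m)=\varphi(n)$. Each diagonal of a
block matrix has norm equal to the supremum of the norms of its entries.
Hence
\[
 \|WTW^{-1}-T\|\le C\sum_{|k|>L}e^{-(b+1)|k|}(e^{b|k|}+1),
\]
which is less than $\|T^{-1}\|^{-1}$ for large $L$.
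\end{proof}

\begin{prop}\label{P:si}
If $d(\Sigma_A)=0$, then $\Op$ is spectrally invariant.
\end{prop}
\begin{proof}
Let $T\in\Op$ be invertible in $H$. Fix $s>0$ and take $L$ from
Lemma~\ref{L:CT} with $b=2s$. The complement of $G_L$ is
$\Sigma_A+\{0,\dots,L-1\}$, which has upper Banach density zero. So there
is $N$ such that each block $Z_k=[kN,(k+1)N)$ contains at least $N/2$
points of $G_L$. Put $\varphi(0):=0$ and
\[
 \varphi(j+1)-\varphi(j):=\frac{sN}{\#(G_L\cap Z_k)}\,1_{G_L}(j),
 \qquad j\in Z_k.
\]
The lemma applies to $\varphi$. As $\varphi(kN)=skN$, the difference
$\varphi(n)-sn$ is bounded, so $W:H_s\to H$ is an isomorphism. Thus
$T(H_s)=H_s$, and $T^{-1}$ preserves $H_s$. The same argument applies to
$T^*$.
\end{proof}

\begin{prop}\label{P:inj}
If $\eta:=\eta(\Sigma_A)>0$, then every $T\in\Op$ which is invertible in
$H$ is injective in $H_{-1/2}$.
\end{prop}
\begin{proof}
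Apply Lemma~\ref{L:CT} with $b:=1/\eta\ge1$ and
$\varphi(n):=-b\,\#(G_L\cap[0,n))$. Since $G_L$ decreases with $L$, we have
$\varphi(N)\le-3N/4$ for infinitely many $N$.

Let $\xi\in H_{-1/2}$ with $T\xi=0$. Put $\Pi_N:=\sum_{n<N}Q_n$ and
$\xi_N:=\Pi_N\xi$. Below, $C$ denotes constants independent of $N$. We have
$\|\xi_N\|\le Ce^{N/2}$ and $\|\xi-\xi_N\|_{-b}\le Ce^{-(b-1/2)N}$. Since
$\varphi$ is nonincreasing,
\[
 \|(I-\Pi_N)WT\xi_N\|\le Ce^{\varphi(N)+N/2}.
\]
For $n<N$ we have $\varphi(n)\le\varphi(N)+b(N-n)$. Together with
$T\xi_N=-T(\xi-\xi_N)$ this gives
\[
 \|\Pi_NWT\xi_N\|\le Ce^{\varphi(N)+bN}\|T(\xi-\xi_N)\|_{-b}
 \le Ce^{\varphi(N)+N/2}.
\]
By the lemma, $\|W\xi_N\|\le C\|WT\xi_N\|\le Ce^{-N/4}$ for infinitely
many $N$. Hence $Q_n\xi=0$ for all $n$.
\end{proof}

\subsection{Jacobi matrices}
We now prove converses of these two propositions. For $\Sigma_A=\Z_+$ the
phenomenon is the familiar one that inversion destroys super--exponential
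off--diagonal decay, cf.\ \cite{PPZ}.

For $X=\{n_0<\dots<n_k\}\subset\Z_+$ put $\ell(X):=n_k-n_0$, and let
$\ell_L(X)$ be the sum of those gaps $n_i-n_{i-1}$ which exceed $L$. A
family of such sets is \emph{tight} if for each $\beta>0$ there is $L$ with
$\ell_L(X)\le\beta\,\ell(X)$ for all its members.

\begin{lemma}\label{L:tight}
Let $\Sigma\subset\Z_+$.
\begin{enumerate}
\item If $d(\Sigma)>0$, there is a tight sequence of disjoint finite sets
$X_m\subset\Sigma$ with $\ell(X_m)\to\infty$.
\item If $\eta(\Sigma)=0$, then $\Sigma$ is infinite and its finite initial
segments form a tight family.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $d:=d(\Sigma)$. The function
$N\mapsto\max_m\#(\Sigma\cap[m,m+N))$ is subadditive, hence at least $dN$.
Deleting finitely many points does not change $d$. So we find disjoint sets
$X_m\subset\Sigma$ with $\ell(X_m)\to\infty$ and $\#X_m\ge d\,\ell(X_m)$.

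Given $\beta>0$, there is $b$ with $\#Y\le(d+\beta)\ell(Y)+b$ for all
nonempty finite $Y\subset\Sigma$. Let $X=X_m$ have $p\ge1$ gaps exceeding
$L$. They cut $X$ into $p+1\le2\ell_L(X)/L$ pieces, so
\[
 d\,\ell(X)\le(d+\beta)\bigl(\ell(X)-\ell_L(X)\bigr)+2b\,\ell_L(X)/L.
\]
For $L\ge4b/d$ we obtain $\ell_L(X)\le(2\beta/d)\,\ell(X)$.

(2) A finite set has $\eta=1$. So $\Sigma=\{n_0<n_1<\dots\}$ is infinite.
A gap of length $g>2L$ contains $g-L>g/2$ points of $G_L(\Sigma)$. For
$X=\{n_0,\dots,n_k\}$ we get
$\ell_{2L}(X)\le2\,\#(G_L(\Sigma)\cap[0,n_k))$. Given $\beta>0$ and a
suitable $L$, this is at most $\beta\,\ell(X)$ for all large $k$. Enlarging
$L$ takes care of the finitely many remaining segments.
\end{proof}

\begin{prop}\label{P:jac}
Let $K\subset H$ be a closed subspace which reduces $\Lambda$, with
$Q_nK\ne0$ for all $n\in\Sigma_A$. Let $K_t$ be its Sobolev scale, and let
$0<\eps<1$.
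\begin{enumerate}
\item If $d(\Sigma_A)>0$, there is a self--adjoint $T\in\cl(K)$, bounded in
all $K_t$, with $\|T\|\le2\eps$ and $(\pi-T)K_{1/2}\ne K_{1/2}$.
\item If $\eta(\Sigma_A)=0$, there is such a $T$ for which $\pi-T$ is not
injective in $K_{-1/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix an integer $L_0\ge8\log(\pi/\eps)$. Select $\Sigma\subset\Sigma_A$ by
starting with $\min\Sigma_A$ and always taking the least element that
exceeds the previous one by at least $L_0$. Then
$\Sigma_A\subset\Sigma+[0,L_0)$. Hence $d(\Sigma)\ge d(\Sigma_A)/L_0$ and
$\eta(\Sigma)\le\eta(\Sigma_A)$, and Lemma~\ref{L:tight} provides a tight
family of subsets of $\Sigma$. Choose $L_1<L_2<\dots$ with
$\ell_{L_p}(X)\le2^{-p-3}\ell(X)$ for all members $X$, and put
\[
 \psi(g):=g\cdot\#\{p\ge1\mid L_p<g\}.
\]
Then $\psi(g)/g\to\infty$. For a member $X=\{n_0<\dots<n_k\}$ define
$c_i:=\eps e^{-\psi(n_i-n_{i-1})}$, $1\le i\le k$. We have
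$k\le\ell(X)/L_0$ and
$\sum_i\psi(n_i-n_{i-1})=\sum_p\ell_{L_p}(X)\le\ell(X)/8$. Therefore
$\prod_i(\pi/c_i)\le e^{\ell(X)/4}$.

Put $c_0:=0$, $x_0:=1$ and $c_{i+1}x_{i+1}:=\pi x_i-c_ix_{i-1}$. As
$c_i<1$, induction gives $x_i\le x_{i+1}\le\pi x_i/c_{i+1}$. Thus
\begin{equation}\label{E:growth}
 1\le x_k\le e^{\ell(X)/4}.
\end{equation}

Choose unit vectors $e_n\in Q_nK$, $n\in\Sigma$, and define
\[
 Te_{n_i}:=c_ie_{n_{i-1}}+c_{i+1}e_{n_{i+1}}.
\]
In case (1) we do this on each $X_m$, omitting the terms that leave $X_m$.
In case (2) we do it on all of $\Sigma$. We let $T$ vanish on the
orthogonal complement of the vectors used. Then $T$ is the sum of a
weighted shift and its adjoint, so $\|T\|\le2\eps$. It is bounded in every
$K_t$ because $\sup_ge^{|t|g-\psi(g)}<\infty$.

(1) For $X=X_m$ and $x:=\sum_{i=0}^kx_ie_{n_i}$ we have
$(\pi-T)x=(\pi x_k-c_kx_{k-1})e_{n_k}$. By \eqref{E:growth},
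\[
 \|(\pi-T)x\|_{-1/2}\le\pi e^{-\ell(X)/4}e^{-n_0/2},\qquad
 \|x\|_{-1/2}\ge e^{-(n_0+1)/2}.
\]
So $\pi-T$ is not bounded below in $K_{-1/2}$. By duality it is not
surjective in $K_{1/2}$.

(2) By \eqref{E:growth}, $x_i\le e^{n_i/4}$ for all $i$. Hence
$\sum_ix_ie_{n_i}$ is a nonzero element of $K_{-1/2}$, and $\pi-T$
annihilates it.
\end{proof}

\section{Fredholm pairs at high energy}\label{S:fred}

For an orthogonal projection $P$ we put
\begin{equation}
 J:=2P-I,\qquad J_>:=2P_>-I,\qquad F:=A(\Lambda+I)^{-1},\qquad S:=J+F.
\end{equation}
All four operators are bounded and self--adjoint, and $F$ anticommutes with
$\gamma$. By the spectral theorem,
\begin{equation}\label{E:F}
 I-F^2=2(\Lambda+I)^{-1},\qquad
 F-J_>\in\cl(H_t,H_{t+1})\quad\text{for all }t.
\end{equation}

\begin{prop}\label{P:inv}
$S$ is invertible in $H$ if and only if $\delta(P)<1$. This holds if
$(P,P_+)$ is a Fredholm pair. For discrete $A$ it holds only in that case.
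\end{prop}
\begin{proof}
The parallelogram law gives
$\|(J+J_>)x\|^2+4\|(P-P_>)x\|^2=4\|x\|^2$. So $\delta(P)<1$ if and only if
$J+J_>$ is bounded below on $\im E_r$ for some $r$. As
$\|(F-J_>)E_r\|\to0$, this is equivalent to the same property of $S$. An
invertible $S$ has this property.

If $S$ is not invertible, there are unit vectors $x_n$ with $Sx_n\to0$.
Since $J$ is unitary, $\|Fx_n\|\to1$. By \eqref{E:F}, $(I-E_r)x_n\to0$ for
every $r$. Thus $S$ is not bounded below on any $\im E_r$.

Finally, $P_+E_r=P_>E_r$ for $r>1$, and $\|CE_r\|\to0$ for compact $C$. So
$\delta(P)$ is at most the essential norm of $P-P_+$. Equality holds if
every $I-E_r$ has finite rank.
\end{proof}

\section{Regularity for the model operator}\label{S:reg}

The self--adjoint involution $\Gamma:=i\gamma$ splits $H=H^+\oplus H^-$
into its $\pm1$--eigenspaces. We write $\xi=\xi^++\xi^-$. The splitting
commutes with $\Lambda$, while $A$ and $F$ interchange the summands. Put
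\[
 B:=\ker P\cap H_{1/2},\qquad q_\pm\xi:=\xi^\mp-F\xi^\pm.
\]
The trace map $\ch_1\to H_{1/2}$ is bounded, with right inverse
$\xi\mapsto e^{-x\Lambda}\xi$. On $\ch_1$ we have Green's formula
\begin{equation}\label{E:green}
 (Df,g)-(f,Dg)=\sca{f(0)}{\gamma g(0)}.
\end{equation}
Hence $D_P$ is symmetric if and only if $B\perp\Gamma B$, that is,
\begin{equation}\label{E:iso}
 \sca{\xi^+}{\zeta^+}=\sca{\xi^-}{\zeta^-}\quad\text{for }\xi,\zeta\in B.
\end{equation}
The following lemma is the usual reduction to the boundary by means of the
defect spaces.

\begin{lemma}\label{L:range}
$\im(D_P\mp i)$ is equal to, resp.\ dense in, $\ch_0$ if and only if
$q_\pm(B)$ is equal to, resp.\ dense in, $H^\mp_{1/2}$.
\end{lemma}
\begin{proof}
We have $D\mp i=\gamma(d/dx+A\pm\Gamma)$, where $A\pm\Gamma$ is
self--adjoint with square $\Lambda^2$. Extending a right hand side by zero
and using the Fourier transform, we see that
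$\Phi:=D\mp i:\ch_1\to\ch_0$ is surjective. Its kernel consists of the
functions $e^{-x\Lambda}\xi$ with $\xi\in H_{1/2}$ and
$(A\pm\Gamma)\xi=\Lambda\xi$. In components the last equation reads
\[
 A\xi^\pm=(\Lambda+I)\xi^\mp,\qquad A\xi^\mp=(\Lambda-I)\xi^\pm.
\]
The first of these says $q_\pm\xi=0$, and it implies the second.

The map $\Phi':\ch_1\to H_{1/2}^\mp$, $f\mapsto q_\pm f(0)$, is also a
bounded surjection. Since $\cd(D_P)$ contains all $f\in\ch_1$ with
$f(0)=0$, we have $\cd(D_P)+\ker\Phi=\cd(D_P)+\ker\Phi'$. By the open
mapping theorem, either statement of the lemma says that this space is
equal to, resp.\ dense in, $\ch_1$.
\end{proof}

If $P$ is $\gamma$--symmetric, then $J$ and $S$ interchange $H^+$ and
$H^-$. For either sign,
\begin{equation}\label{E:param}
 \ker P=(I-J)H^\pm,\qquad q_\pm(I-J)x=-Sx\quad\text{for }x\in H^\pm.
\end{equation}

\begin{prop}\label{P:red}
Let $P$ be $\gamma$--symmetric.
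\begin{enumerate}
\item If $\delta(P)<1$, the following statements are equivalent: $D_P$ is
self--adjoint; $S^{-1}$ preserves $H_{1/2}$; condition \textup{(c)} of
Theorem~\ref{T:A} holds.
\item If $P$ preserves $H_{1/2}$, then $D_P$ is essentially self--adjoint
if and only if $S$ is injective in $H_{-1/2}$.
\end{enumerate}
\end{prop}
\begin{proof}
$D_P$ is symmetric because $\Gamma\ker P=\im P$. For $x\in H^\pm$, the
vector $(I-J)x$ lies in $B$ if and only if $x$ and $Sx$ lie in $H_{1/2}$.
By \eqref{E:param},
\[
 q_+(B)\oplus q_-(B)=S(H_{1/2})\cap H_{1/2}.
\]
By Lemma~\ref{L:range}, $D_P$ is self--adjoint if and only if this space is
$H_{1/2}$. It is essentially self--adjoint if and only if this space is
dense in $H_{1/2}$. This gives the first equivalence in (1) and, by
duality, (2).

Suppose that $S^{-1}$ preserves $H_{1/2}$, and let $\xi\in\ker P$ with
$(I-P_>)\xi\in H_{1/2}$. Then
\[
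 S\xi=(F-I)\xi=(F-J_>)\xi-2(I-P_>)\xi\in H_{1/2},
\]
so $\xi\in H_{1/2}$. Conversely, assume (c), and let $x\in H^\pm$ with
$Sx\in H_{1/2}$. Put $\xi:=(I-J)x=(I+F)x-Sx\in\ker P$. Since
$(I-P_>)(I+J_>)=0$,
\[
 (I-P_>)\xi=(I-P_>)\bigl((F-J_>)x-Sx\bigr)\in H_{1/2}.
\]
Hence $\xi$, and with it $x=\xi^\pm$, lies in $H_{1/2}$.
\end{proof}

In the converse direction, Lemma~\ref{L:lax} takes the place of
compactness.

\begin{prop}\label{P:conv}
If $B$ is dense in $\ker P$ and $D_P$ is self--adjoint, then $P$ is
$\gamma$--symmetric and $\delta(P)<1$.
\end{prop}
\begin{proof}
By Lemma~\ref{L:range}, $q_\pm:B\to H_{1/2}^\mp$ is surjective. If
$\xi\in B$ and $q_\pm\xi=0$, then $\|F\xi^\pm\|=\|\xi^\pm\|$ by
\eqref{E:iso}, so $\xi=0$ by \eqref{E:F}. As $B$ is closed in $H_{1/2}$,
the inverse $q_\pm^{-1}$ is bounded. Define $R\in\cl(H_{1/2})$ by
\[
 Ry:=(q_\pm^{-1}y)^\pm\quad\text{for }y\in H^\mp_{1/2}.
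\]
It interchanges the two summands. For $y=q_+\xi$ and $y'=q_-\zeta$ with
$\xi,\zeta\in B$, we get from \eqref{E:iso}
\[
 \sca{Ry}{y'}=\sca{\xi^+}{\zeta^+-F\zeta^-}
 =\sca{\xi^--F\xi^+}{\zeta^-}=\sca{y}{Ry'}.
\]
So $R$ is symmetric, and by Lemma~\ref{L:lax} it extends to a bounded
self--adjoint operator in $H$.

For $y\in H^\mp_{1/2}$, the two components of $q_\pm^{-1}y$ are $Ry$ and
$y+FRy$. Hence $\|Ry\|=\|y+FRy\|$ by \eqref{E:iso}. By orthogonality and
continuity this holds for all $y\in H$. Thus $R$ is injective in $H$ and
has dense range. Since $R(H_{1/2})\subset B+\Gamma B$, the latter space is
dense in $H$. But $\ker P=\overline B$ is orthogonal to $\Gamma\ker P$. It
follows that $\Gamma\ker P=\im P$, so $P$ is $\gamma$--symmetric.

Now \eqref{E:param} gives $SRy=-y$ for $y\in H_{1/2}$, and by continuity
for $y\in H$. So the self--adjoint operator $S$ is surjective, hence
invertible, and Proposition~\ref{P:inv} applies.
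\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
The characterization follows from Propositions~\ref{P:red}(1)
and~\ref{P:conv}.

Let $D'\subset D_{\max}$ be self--adjoint with domain in $\ch_1$. Let
$\ker P$ be the closure in $H$ of its space of boundary values. By
\eqref{E:green}, $\ker P\perp\Gamma\ker P$. So $D_P$ is a symmetric
extension of $D'$, and $D'=D_P$.

Finally, assume (a) and (b), and let $\hat D$ be the operator in the last
assertion. For $f\in\cd(D_{\max})$ we have $(I-E_r)f\in\ch_1$, and $E_r$
commutes with $D_{\max}$. Letting $r\to\infty$, we see that
\eqref{E:green} holds whenever $f(0),g(0)\in H$. So $\hat D$ is symmetric.
Given $g\in\ch_0$, choose $f_0\in\ch_1$ with $(D\mp i)f_0=g$. By
\eqref{E:param} and Proposition~\ref{P:inv}, there is $\xi\in\ker P$ with
$q_\pm\xi=q_\pm f_0(0)$. Then $f:=f_0+e^{-x\Lambda}(\xi-f_0(0))$ lies in
$\cd(\hat D)$ and solves $(\hat D\mp i)f=g$.
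\end{proof}

\begin{remark}\label{R:BL}
Let $P\in\Psi^0(A)$ be $\gamma$--symmetric with $\delta(P)<1$. The operator
$S':=J+\tanh A$ lies in $\Psi^0(A)$, since $\tanh A-(2P_+-I)$ is smoothing.
The proof of Proposition~\ref{P:inv} shows that $S'$ is invertible, so its
inverse lies in $\Op$. As $S-S'$ maps $H$ into $H_1$, the operator $S^{-1}$
preserves $H_{1/2}$. This recovers Theorem~\ref{T:BL}.

If $A$ is not discrete, the Fredholm condition is never necessary. Take $r$
such that $I-E_r$ has infinite rank, and put
$P:=E_rP_++(I-E_r)(I-P_+)$. Then (a)--(c) hold, but $P-P_+$ has essential
norm $1$.
\end{remark}

\section{A criterion for regularity}\label{S:crit}

We need to know how far the invertibility of $S$ extends along the Sobolev
scale. Bounds of potential theoretic type for the spectrum of an
interpolated operator, and their optimality, go back to Stafney \cite{St}
and Ransford \cite{Ra}. We use this idea in a quotient algebra adapted to
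$\Lambda$.

\begin{lemma}\label{L:cheb}
Let $\kappa>1$ and $0<\theta<\pi$. There are $\rho>1$ and holomorphic
functions $f_n$ on $\An$, $n\ge1$, with
\[
 |f_n|\le2\ \text{ on }\mathbb T_\theta,\qquad
 |f_n|\le2\rho^n\ \text{ on }\An,\qquad
 |f_n(-1)|\ge\rho^{n\omega(\kappa,\theta)}-1.
\]
Moreover, \eqref{E:lower} holds.
\end{lemma}
\begin{proof}
The map $v=(w+w^{-1})/2$ takes $\An$ onto the ellipse
$\mathcal E=\{|v-1|+|v+1|<\kappa+\kappa^{-1}\}$. The preimage of
$\Delta:=[\cos\theta,1]$ is $\mathbb T_\theta$. Let $h$ map
$\mathcal E\setminus\Delta$ conformally onto $\{1<|\zeta|<\rho\}$, with
$\Delta$ corresponding to the unit circle. After a rotation,
$h(\bar v)=\overline{h(v)}$. The pullback of $\log|h|/\log\rho$ is the
harmonic function defining $\omega$, so $|h(-1)|=\rho^\omega$.

The boundary values of $h$ on the two sides of $\Delta$ are conjugate and
of modulus one. Hence $h^n+h^{-n}$ extends continuously, and thus
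holomorphically, across $\Delta$. Let $f_n$ be its pullback to $\An$.

The Green function $g$ of the complement of $\Delta$ with pole at infinity
satisfies
\[
 \cosh g(v)=\frac{|v-1|+|v-\cos\theta|}{1-\cos\theta}.
\]
By the triangle inequality its maximum on $\partial\mathcal E$ is attained
at $v_0=-(\kappa+\kappa^{-1})/2$. The maximum principle gives
$\omega\ge g(-1)/g(v_0)$. This is \eqref{E:lower}, because
$1-\cos\theta=2\delta^2$ and $\arcosh(2y^2-1)=2\arcosh y$.
\end{proof}

Put $\nu(T):=\lim_{r\to\infty}\|TE_r\|$ for $T\in\cl(H)$, and
\[
 \mathcal B:=\{T\mid\nu((I-E_r)T)=0\text{ for all }r\},\qquad
 \mathcal K:=\{T\mid\nu(T)=0\}.
\]
Inserting $I=E_r+(I-E_r)$ between the factors, we get
$\nu(T_1T_2)\le\nu(T_1)\nu(T_2)$ for $T_1\in\cl(H)$ and
$T_2\in\mathcal B$. So $\mathcal B$ is a closed unital subalgebra of
$\cl(H)$, and $\mathcal K$ is a closed two--sided ideal in $\mathcal B$.
Since $T(I-E_r)\in\mathcal K$, the norm of the Banach algebra
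$\mathcal Q:=\mathcal B/\mathcal K$ is $\nu$. For discrete $A$ this is the
Calkin algebra.

\begin{prop}\label{P:thr}
Let $P\in\mathcal P$, with $\mathcal P$ and $\omega$ as in
Theorem~\ref{T:B}. Then $S$ is invertible in $H_t$ for $0\le t<s\omega$.
\end{prop}
\begin{proof}
The right hand side of \eqref{E:lower} tends to $1$ as $\kappa\to1$, and
also as $\theta\to0$. Enlarging $\kappa$ and $\theta$ slightly, we may
therefore assume $\kappa>1$ and $\theta>0$.

Let $|\re z|<s$. For small $\eps>0$ we have
$J(z)=\Lambda^\eps J(z-\eps)\Lambda^{-\eps}$, whence
$\|(I-E_r)J(z)E_{r'}\|\le C(r/r')^\eps$. So $J(z)\in\mathcal B$. Let $j(z)$
and $j_>$ be the classes of $J(z)$ and $J_>$ in $\mathcal Q$. Both are
involutions, and $u(z):=j(z)j_>$ is holomorphic in $z$. Applying
\eqref{E:three} to $JE_r$, we find
\[
 \|u(z)^{\pm1}\|\le\kappa^{\re z/s},\qquad0\le\re z<s.
\]
Thus $\spec u(z)\subset\An$ for these $z$, and $\spec u(0)$ lies in the
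unit circle. As $\|u(0)-1\|\le2\delta(P)\le2\sin(\theta/2)$, it lies in
$\mathbb T_\theta$.

Fix $t<s\omega$ and choose $s'<s$ with $t<s'\omega$. Conjugation by
$\Lambda^{iy}$, $y\in\R$, is an isometric automorphism of $\mathcal Q$
which takes $u(z)$ to $u(z+iy)$. So $\|f_n(u(z))^k\|$ depends only on
$\re z$, and the three lines theorem gives
\[
 \|f_n(u(t))^k\|\le\|f_n(u(0))^k\|^{1-t/s'}\,\|f_n(u(s'))^k\|^{t/s'}.
\]
Take $k$--th roots and let $k\to\infty$. By Lemma~\ref{L:cheb} and the
spectral mapping theorem, the spectral radius of $f_n(u(t))$ is at most
$2\rho^{nt/s'}$. For large $n$ this is less than $|f_n(-1)|$. Hence
$-1\notin\spec u(t)$.

By \eqref{E:F}, the class of $S(t)=J(t)+F$ is $j(t)+j_>=(u(t)+1)j_>$, which
is therefore invertible. A left inverse modulo $\mathcal K$ yields $r$ and
$C$ with $\|E_rx\|_t\le C\|SE_rx\|_t$ for $x\in H_t$. By
Proposition~\ref{P:inv},
\[
 \|(I-E_r)x\|_t\le r^t\|x\|\le r^t\|S^{-1}\|\,\|Sx\|_t .
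\]
Together these estimates show that $S(t)$ is bounded below, for every
$t\in[0,s\omega)$. The family $S(t)$ is continuous in norm, and $S(0)$ is
invertible. The invertible operators are open and closed among those
bounded below, so every $S(t)$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}(1) and Corollary~\ref{C:one}]
If $2s\omega>1$, Proposition~\ref{P:thr} applies with $t=1/2$, and $D_P$ is
self--adjoint by Proposition~\ref{P:red}(1). The case $\kappa=1$ gives the
``if'' part of the corollary. The ``only if'' part is
Proposition~\ref{P:conv}, since $P$ preserves $H_{1/2}$ by interpolation.
\end{proof}

\section{Non--regular Fredholm pairs}\label{S:ex}

In this section $P_+$ is assumed to exist. The involution $J_+:=2P_+-I$
commutes with $\Lambda$ and interchanges $H^+$ and $H^-$. We use it to
identify $H$ with $K\oplus K$, where $K:=H^+$. Every unitary $U$ in $K$
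defines a $\gamma$--symmetric orthogonal projection
\[
 P_U:=\frac12\begin{pmatrix}I&U^*\\U&I\end{pmatrix},\qquad
 P_I=P_+,\qquad\|P_U-P_+\|=\tfrac12\|U-I\|.
\]

\begin{lemma}\label{L:U}
Let $U$ and $U^*$ preserve $K_{1/2}$, let $\|U-I\|<2$, and put $P:=P_U$.
\begin{enumerate}
\item If $(I+U)K_{1/2}\ne K_{1/2}$, then $D_P$ is not self--adjoint.
\item If $I+U^*$ is not injective in $K_{-1/2}$, then $D_P$ is not
essentially self--adjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $S_0:=J+J_+$ has the off--diagonal entries $I+U$ and $I+U^*$.
Both $S_0$ and $S$ are invertible in $H$, and $S-S_0=F-J_+$ maps $H_t$ into
$H_{t+1}$.

(1) There is $x\in H\setminus H_{1/2}$ with $S_0x\in H_{1/2}$. Then
$Sx\in H_{1/2}$, and we apply Proposition~\ref{P:red}(1).

(2) There is a nonzero $x\in H_{-1/2}$ with $S_0x=0$; necessarily
$x\notin H$. Since $Sx\in H_{1/2}$, there is $x'\in H$ with $Sx'=Sx$. So
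$S$ is not injective in $H_{-1/2}$, and we apply
Proposition~\ref{P:red}(2).
\end{proof}

The extremal example lives on a scale which joins an $L^2$--space on the
arc to a Hardy space on the annulus. Scales of this kind were introduced by
Zakharyuta \cite{Za}.

\begin{prop}\label{P:ext}
Let $s>1/2$, $\kappa>1$, $0<\theta<\pi$ and $2s\omega\le1$. There are a
Hilbert space $K'$ with orthonormal basis $(e_n)_{n\ge1}$, numbers
$1\le\tau_1\le\tau_2\le\dots$ growing at least exponentially, and a unitary
$U$ in $K'$ with the following properties. Let $K'_t$ be the scale defined
by $\Lambda'e_n:=\tau_ne_n$. Then
\[
 \|U-I\|\le2\sin(\theta/2),\qquad\|U^{\pm1}\|_{\cl(K'_s)}\le\kappa,\qquad
 (I+U)K'_{1/2}\ne K'_{1/2}.
\]
If $2s\omega<1$, then $I+U^*$ is not injective in $K'_{-1/2}$.
\end{prop}
\begin{proof}
Write the harmonic measure of $\An\setminus\mathbb T_\theta$ at $-1$ as
$(1-\omega)\mu_0+\omega\mu_1$, with probability measures $\mu_0$ on
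$\mathbb T_\theta$ and $\mu_1$ on $\partial\An$. The measure $\mu_0$ has no
atoms, and $\mu_1$ has a smooth positive density. Put $K':=L^2(\mu_0)$, and
let $V$ be the completion of the Laurent polynomials $f=\sum a_kw^k$ in the
norm
\[
 \|f\|_V^2:=\int|f|^2\,d(\mu_0+\mu_1)\asymp\sum_k|a_k|^2\kappa^{2|k|}.
\]
The elements of $V$ are holomorphic in $\An$. The restriction map $V\to K'$
is injective by the identity theorem, and has dense range by the
Stone--Weierstrass theorem. Truncation to $|k|\le m$ approximates it by an
operator of rank $2m+1$ with error $O(\kappa^{-m})$. So its singular values
decay exponentially. Its singular value decomposition gives an orthonormal
basis $(e_n)$ of $K'$ which is an orthogonal basis of $V$. Define $\tau_n$
by $\tau_n^s=\|e_n\|_V$, so that $K_s'=V$. Let $U$ be multiplication by
$w$. The two norm bounds are then clear.

Since $\log|f|$ is subharmonic, Jensen's inequality gives
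\[
 |f(-1)|\le\|f\|_{L^2(\mu_0)}^{1-\omega}\|f\|_{L^2(\mu_1)}^{\omega}
\]
for Laurent polynomials, and by continuity for $f\in V$. In particular
$|e_n(-1)|\le\tau_n^{s\omega}$. As $\tau_n$ grows exponentially, evaluation
at $-1$ extends to a nonzero bounded functional on $K'_t$ for
$s\omega<t\le s$. It vanishes on $(I+U)V$, hence on $(I+U)K_t'$. For these
$t$, therefore, $I+U$ is not surjective in $K'_t$ and $I+U^*$ is not
injective in $K'_{-t}$.

If $2s\omega<1$, take $t=1/2$. If $2s\omega=1$ and $(I+U)K'_{1/2}$ were
equal to $K'_{1/2}$, then $I+U(1/2)$ would be invertible. By norm
continuity $I+U(t)$ would be invertible for some $t\in(1/2,s)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}(2)]
Since $s>1/2$ and $2s\omega\le1$, we have $\kappa>1$ and $\theta>0$. The
eigenvalues of $\Lambda$ in $K$ again satisfy $\lambda_j\sim cj^\alpha$,
with another constant $c$. Put
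$j(n):=n+\lceil(\tau_n/c)^{1/\alpha}\rceil$. This sequence is strictly
increasing, and $\lambda_{j(n)}/\tau_n\to1$ because $\tau_n$ grows
exponentially.

Embed $K'$ in $K$ by identifying $e_n$ with the $j(n)$--th vector of an
orthonormal eigenbasis, and extend $U$ by the identity. On $K'$ the norms
of $K_t$ and $K'_t$ are equivalent, and $\Lambda^s(\Lambda')^{-s}-I$ is
compact. So $U^{\pm1}$ has essential norm at most $\kappa$ in $K_s$. As $A$
is discrete, this means $\kappa_s(P_U)\le\kappa$. Thus $P_U\in\mathcal P$,
and Lemma~\ref{L:U} gives both assertions.
\end{proof}

The projection just constructed is only asserted to preserve $H_t$ for
$t\le s$. The counterexamples in the next proof lie in $\Op$.

\begin{proof}[Proof of Theorem~\ref{T:C}]
The equivalence of (i) and (ii) follows from Proposition~\ref{P:si} and
Proposition~\ref{P:jac}(1) with $K=H$; neither uses $\gamma$.

Let $P\in\mathcal P^0$. Then $S$ lies in $\Op$ and is invertible in $H$. If
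(ii) holds, $S^{-1}$ preserves $H_{1/2}$, so $D_P$ is self--adjoint by
Proposition~\ref{P:red}(1). If $\eta(\Sigma_A)>0$, then $D_P$ is
essentially self--adjoint by Propositions~\ref{P:inj} and~\ref{P:red}(2).

Now let $d(\Sigma_A)>0$, resp.\ $\eta(\Sigma_A)=0$. Take $T$ from
Proposition~\ref{P:jac} with $K=H^+$, and put $U:=e^{iT}$. The exponential
series converges in every $\cl(K_t)$, so $P_U\in\Op$. Also
$\|P_U-P_+\|\le\eps$. There are entire functions $h_1,h_2$ with
\[
 I+U=(\pi-T)h_1(T),\qquad I+U^*=h_2(T)(\pi-T).
\]
So $(I+U)K_{1/2}\ne K_{1/2}$, resp.\ $I+U^*$ is not injective in
$K_{-1/2}$. By Lemma~\ref{L:U}, $D_{P_U}$ is not self--adjoint, resp.\ not
essentially self--adjoint.
\end{proof}

\section{Manifolds with boundary}\label{S:mfd}

Put $\check H:=P_>H_{-1/2}\oplus(I-P_>)H_{1/2}$. We use the following facts
about both $D_{\max}$ and $D^M_{\max}$.
\begin{itemize}
\item The trace map is a continuous surjection from the maximal domain
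onto $\check H$.
\item Green's formula \eqref{E:green} holds on the maximal domain whenever
one of the two boundary values lies in $H_{1/2}$. Its right hand side is
then the pairing of $H_{1/2}$ with $H_{-1/2}$.
\end{itemize}
For $D^M$ this is \cite[Thm.~2.4]{BaBn2}, and for compact $M$ already
\cite[Sec.~6]{BaBl}. For $D$ it is \cite[Lemmas~2.15 and~4.2]{BL}, where
continuity into $\check H$ follows from the closed graph theorem. Moreover,
$\ch_1=\{f\in\cd(D_{\max})\mid f(0)\in H_{1/2}\}$ by
\cite[Cor.~2.17]{BL}.

\begin{proof}[Proof of Theorem~\ref{T:D}]
Both $D_P$ and $D^M_P$ are restrictions of the maximal operator to the
preimage of $B=\ker P\cap H_{1/2}$ under the trace map. By the two facts
above, their adjoints are the restrictions to the preimage of
\[
 B^a:=\{\zeta\in\check H\mid\sca{\xi}{\gamma\zeta}=0
 \text{ for all }\xi\in B\}.
\]
So either operator is self--adjoint if and only if $B=B^a$. By the open
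mapping theorem, either is essentially self--adjoint if and only if $B^a$
is the closure of $B$ in $\check H$. These conditions involve only $A$,
$\gamma$ and $P$, which proves the first assertion.

Let $M$ be compact with $\dim M\ge2$. Then $P_+$ exists by the Cobordism
Theorem (see \cite[Sec.~1.C]{BL}), and $H_s$ is the usual Sobolev space on
$\partial M$. Weyl's law gives $\lambda_j\sim cj^{1/(\dim M-1)}$, so
Theorem~\ref{T:B}(2) applies. It also shows that $\Sigma_A$ contains all
large integers. Hence $\eta(\Sigma_A)=0$, and Theorem~\ref{T:C}(2) gives
the last assertion.
\end{proof}

\end{document}
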